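# Short proofs of the Nenning–Schindl theorems on ultradifferentiable classes of entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenning and Schindl proved that Denjoy–Carleman classes defined by small weight sequences are weighted spaces of entire functions. They also proved that such classes detect the boundedness of a normal operator. We give short, self-contained proofs of both theorems under weaker hypotheses. For the first, recentring the weight gives one Cauchy estimate valid at every point and for every order. For the second, one explicit solution replaces the theory of weak solutions and ultradifferentiable vectors.

## 1. Introduction

The paper [NS] has two main theorems: an isomorphism theorem (Theorem 3.4) and a boundedness criterion (Theorem 4.8, reformulated as Theorem 4.9). We prove both without using any result of that paper.

### 1.1. The isomorphism theorem

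Let $M=(M_n)_{n\ge0}$ be a positive sequence with $M_0=1$. Put
$$
m_n=\frac{M_n}{n!},\qquad W(t)=\sup_{n\ge0}m_nt^n\quad(t\ge0),
$$
where $0^0=1$. In the notation of [NS], $W=\exp\omega_{M^*}$, where $M^*_n=n!/M_n$ is the conjugate sequence.

Let $X$ be a complex Banach space and $I\subseteq\mathbb R$ an interval. All intervals are assumed to have more than one point. For a smooth function $f:K\to X$ on a compact interval $K$, an entire function $F:\mathbb C\to X$, and $h>0$, set
$$
\|f\|_{K,h}=\sup_{x\in K,\ n\ge0}\frac{\|f^{(n)}(x)\|}{h^nM_n},
\qquad
\|F\|_h=\sup_{z\in\mathbb C}\frac{\|F(z)\|}{W(h|z|)}.
$$
Let $\mathcal E_h(K)$ and $\mathcal H_h$ be the Banach spaces defined by these norms. The Roumieu spaces are the locally convex limits
$$
\mathcal E_{\{M\}}(I,X)=\varprojlim_{K\subseteq I}\ \varinjlim_{h\to\infty}\mathcal E_h(K),
\qquad
\mathcal H_{\{W\}}=\varinjlim_{h\to\infty}\mathcal H_h,
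$$
and the Beurling spaces are
$$
\mathcal E_{(M)}(I,X)=\varprojlim_{K\subseteq I}\ \varprojlim_{h\to0}\mathcal E_h(K),
\qquad
\mathcal H_{(W)}=\varprojlim_{h\to0}\mathcal H_h.
$$
The two spaces of entire functions are denoted in [NS] by $\mathcal H^\infty_{\underline{\mathcal M^*}_{\mathfrak c}}(\mathbb C,X)$ and $\mathcal H^\infty_{\overline{\mathcal M^*}_{\mathfrak c}}(\mathbb C,X)$.

**Theorem A.** *Suppose that $m_n^{1/n}\to0$ and that $m_n^2\ge m_{n-1}m_{n+1}$ for $n\ge1$. For every $x_0\in I$, the map*
$$
Ef(z)=\sum_{n\ge0}\frac{f^{(n)}(x_0)}{n!}(z-x_0)^n
$$
*gives isomorphisms of locally convex spaces*
$$
\mathcal E_{\{M\}}(I,X)\to\mathcal H_{\{W\}},
\qquad
\mathcal E_{(M)}(I,X)\to\mathcal H_{(W)}.
$$
*In both cases the inverse is restriction to $I$.*

Theorem 3.4 of [NS] is the case in which $X$ is a Hilbert space and $M_1\le1$.

### 1.2. The boundedness criterion

Let $A$ be a possibly unbounded normal operator on a complex Hilbert space $H$. An *entire solution* of $y'=Ay$ is an entire function $y:\mathbb C\to H$ with $y(z)\in D(A)$ and $y'(z)=Ay(z)$ for all $z$.

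**Theorem B.** *Let $a_n>0$ and $a_n^{1/n}\to0$. Suppose that for every entire solution $y$ there are $C,h>0$ such that*
$$
\|y^{(n)}(0)\|\le Ch^n\,n!\,a_n\qquad(n\ge0).\tag{1}
$$
*Then $A$ is bounded.*

Theorem 4.8 of [NS] concerns *weak solutions*. These are the continuous functions $y:[0,\infty)\to H$ with $\frac{d}{dt}\langle y(t),g\rangle=\langle y(t),A^*g\rangle$ for all $g\in D(A^*)$. It considers a family $\mathfrak F$ of positive sequences with three properties.

- **(i)** There is a positive sequence $(a_n)$ with $a_n^{1/n}\to0$ such that each $N\in\mathfrak F$ satisfies $N_n\le C_N\,n!\,a_n$ for all $n$.
- **(ii)** Each $N\in\mathfrak F$ is log-convex, with $1=N_0\le N_1$ and $N_n^{1/n}\to\infty$.
- **(iii)** For each $N\in\mathfrak F$ there is $L\in\mathfrak F$ with $\omega_L(2t)=O(\omega_N(t))$ as $t\to\infty$, where $\omega_N(t)=\sup_n\log(t^n/N_n)$.

That theorem states that $A$ is bounded if every weak solution belongs to $\mathcal E_{\{N\}}([0,\infty),H)$ for some $N\in\mathfrak F$.

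Theorem B implies this statement. Every entire solution restricts to a weak solution, and its membership in $\mathcal E_{\{N\}}$ together with (i) gives (1). Conditions (ii) and (iii) are therefore unnecessary.

### 1.3. Previous results

Markin [M1] treated both questions for the Gevrey sequences $n!^\beta$ with $0\le\beta<1$. In [M2] he extended his boundedness criterion to scalar type spectral operators. The theorems for general sequences are due to Nenning and Schindl [NS], and Schindl [S] builds on them to treat weight functions. The proofs in [NS] are the simplest I know in this generality.

A classical relative of Theorem A is Nachbin's theorem (see [BB]). It describes growth relative to $\sum m_nt^n$ in terms of the Taylor coefficients at the origin. We do not use it.

### 1.4. What is new

**For Theorem A.** The proof in [NS] applies Cauchy's inequality only on circles that are large compared with $K$. It therefore needs the quotients $M^*_n/M^*_{n-1}$ to tend to infinity. It introduces a threshold $n_0$ depending on $K$ and $h$, treats large $n$ by a quoted formula for $\omega_{M^*}$, and estimates the remaining derivatives separately. It also reduces to $x_0=0$.

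We keep Taylor's formula, Cauchy's inequality and the geometric series bound of [NS], but recentre the weight by means of $W(s+t)\le W(2s)W(2t)$. Every radius then becomes admissible. This removes the threshold, the case distinction, the divergence of the quotients and the reduction to $x_0=0$. It also gives a stronger estimate, (4) below, which is explicit and holds on all of $\mathbb C$.

The two facts about $W$ that we use are classical, and we prove them on the spot. The splitting inequality is a familiar device for Gelfand–Shilov spaces. Identity (3) is the usual computation of a maximal term (see [Ma]).

**For Theorem B.** Here the saving is much larger. The proof in [NS] rests on:

- Markin's representation and differentiability theorems for weak solutions;
- Gorbachuk's spectral description of ultradifferentiable vectors;
- a transfer theorem between solutions and vectors [NS, Theorem 4.1];
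- the construction of an auxiliary growth function [NS, Lemma 4.7];
- a choice of subsequence and two estimates of spectral integrals [NS, Lemma 4.3].

We need none of these. We keep Markin's idea of summing unit vectors from disjoint spectral annuli. The new step is to give the $n$-th annulus the coefficient $\sqrt{a_n}$ and to test it against the $n$-th derivative.

## 2. Proof of Theorem A

Since $m_n^{1/n}\to0$, the function $W$ is finite. It is nondecreasing and at least $m_0=1$, so
$$
W(s+t)\le W(2\max\{s,t\})\le W(2s)\,W(2t)\qquad(s,t\ge0).\tag{2}
$$
By log-concavity, $r_n=m_n/m_{n+1}$ is nondecreasing. The successive ratios of the sequence $(m_pr_n^p)_{p\ge0}$ are $r_n/r_p$. They are at least $1$ for $p<n$ and at most $1$ for $p\ge n$. Hence
$$
W(r_n)=m_nr_n^n.\tag{3}
$$
Fix a compact interval $K\subseteq I$ containing $x_0$.

**Restriction.** Let $F\in\mathcal H_h$, $x\in\mathbb C$ and $n\ge0$. On the circle of radius $r_n/(2h)$ about $x$, inequality (2) gives $\|F(z)\|\le\|F\|_h\,W(2h|x|)\,W(r_n)$. By Cauchy's inequality and (3),
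$$
\|F^{(n)}(x)\|\le\|F\|_h\,W(2h|x|)\,(2h)^nM_n.\tag{4}
$$
Thus restriction is a bounded map $\mathcal H_h\to\mathcal E_{2h}(K)$.

**Extension.** Let $f\in\mathcal E_h(K)$. The $n$-th term of $Ef(z)$ has norm at most
$$
\|f\|_{K,h}\,m_n(h|z-x_0|)^n\le2^{-n}\|f\|_{K,h}\,W(2h|z-x_0|).\tag{5}
$$
So $Ef$ is entire. Summing and using (2), we get
$$
\|Ef(z)\|\le2\|f\|_{K,h}\,W(4h|x_0|)\,W(4h|z|).
$$
Thus $E$ is a bounded map $\mathcal E_h(K)\to\mathcal H_{4h}$.

**Conclusion.** For $z\in K$, Taylor's formula shows that (5) also bounds the difference between $f(z)$ and the sum of the first $n$ terms of $Ef(z)$. Hence $(Ef)|_K=f$. Also $E(F|_K)=F$, since an entire function is the sum of its Taylor series.

Passing to the inductive or projective limit in $h$, we see that restriction gives isomorphisms
$$
\mathcal H_{\{W\}}\to\varinjlim_h\mathcal E_h(K),
\qquad
\mathcal H_{(W)}\to\varprojlim_h\mathcal E_h(K),
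$$
with inverse $E$. These are compatible with enlarging $K$, and the intervals $K\ni x_0$ are cofinal among the compact subsets of $I$. Taking the projective limit over $K$ proves the theorem. ∎

## 3. Proof of Theorem B

Let $P_n$ be the spectral projection of $A$ for the annulus $\Delta_n=\{n\le|\lambda|<n+1\}$. By the spectral theorem, the spaces $H_n=P_nH$ are pairwise orthogonal, contained in $D(A)$ and invariant under $A$. The restriction $A_n=A|_{H_n}$ satisfies
$$
n\|v\|\le\|A_nv\|\le(n+1)\|v\|\qquad(v\in H_n).
$$

Suppose that $A$ is unbounded. Then its spectral measure is not carried by a disc, so $S=\{n\ge1:H_n\ne0\}$ is infinite. Choose unit vectors $e_n\in H_n$ for $n\in S$, and put
$$
y(z)=\sum_{n\in S}\sqrt{a_n}\;e^{zA_n}e_n.
$$
The $n$-th term has norm at most $\sqrt{a_n}\,e^{(n+1)|z|}$. By the root test, the series converges locally uniformly on $\mathbb C$. So $y$ is entire and may be differentiated term by term. The partial sums solve $y'=Ay$ and $A$ is closed, so $y$ is an entire solution.

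For $n\in S$,
$$
\|y^{(n)}(0)\|\ge\|P_ny^{(n)}(0)\|=\sqrt{a_n}\,\|A_n^ne_n\|\ge\sqrt{a_n}\,n^n\ge\sqrt{a_n}\,n!.
$$
Comparing with (1) gives $1\le Ch^n\sqrt{a_n}$ for all $n\in S$. The right side tends to $0$ as $n\to\infty$, a contradiction. ∎

## 4. Two consequences

### 4.1. Any common growth bound forces boundedness

**Corollary.** *Let $A$ be normal and let $\Phi:[0,\infty)\to(0,\infty)$ be any function. Suppose that every entire solution satisfies $\|y(z)\|\le C\,\Phi(k|z|)$ on $\mathbb C$, with $C,k>0$ depending on $y$. Then $A$ is bounded.*

*Proof.* Put $a_n=1/n!+\inf_{r>0}\Phi(r)/r^n$. Then $\limsup a_n^{1/n}\le1/r$ for every $r>0$, so $a_n^{1/n}\to0$. Cauchy's inequality on the circles $|z|=r/k$ gives (1) with $h=k$. Now apply Theorem B. ∎

Theorem 4.9 of [NS] assumes that every weak solution has an entire extension bounded by $C\exp\omega_{N^*}(k|z|)$ for some $N\in\mathfrak F$. There $\mathfrak F$ satisfies (i)–(iii), and each $N\in\mathfrak F$ has $N_1=1$ and $(N_n/n!)$ log-concave. By (i) alone,
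$$
\exp\omega_{N^*}(t)=\sup_n\frac{N_nt^n}{n!}\le C_N\sup_na_nt^n<\infty.
$$
So that theorem follows from the corollary with $\Phi(t)=\sup_na_nt^n$.

### 4.2. Scalar type spectral operators

Theorem B and the corollary also hold for a scalar type spectral operator $A$ on a complex Banach space. Such an operator is closed. Its spectral measure defines a multiplicative functional calculus satisfying $\|g(A)\|\le c\sup|g|$ for all bounded Borel functions $g$, with $c$ independent of $g$ [DS, Chapter XVIII].

Only the two norm estimates in Section 3 change. Taking $g(\lambda)=e^{z\lambda}\mathbf 1_{\Delta_n}(\lambda)$ gives
$$
\|e^{zA_n}e_n\|\le c\,e^{(n+1)|z|}.
$$
Taking $g(\lambda)=\lambda^{-n}\mathbf 1_{\Delta_n}(\lambda)$ gives $g(A)y^{(n)}(0)=\sqrt{a_n}\,e_n$, and hence
$$
\|y^{(n)}(0)\|\ge c^{-1}\sqrt{a_n}\,n^n\qquad(n\in S).
$$
The same contradiction follows.

The choice $a_n=(\log(n+2))^{-n}$ recovers the main theorem of [M2], because $n!^\beta=O(n!\,a_n)$ for every $\beta<1$.
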